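\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bu}{\bm u}
\newcommand{\bv}{\bm v}
\newcommand{\bw}{\bm w}
\newcommand{\bn}{\bm n}
\newcommand{\bq}{\bm q}
\newcommand{\bg}{\bm g}
\newcommand{\bU}{\mathbf U}
\newcommand{\flux}{\mathbf f}
\newcommand{\se}{\mathsf e}
\newcommand{\sfs}{\mathsf s}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calE}{\mathcal E}
\newcommand{\calH}{\mathcal H}
\newcommand{\calI}{\mathcal I}
\newcommand{\brho}{\overline\rho}
\newcommand{\dd}{\,\mathrm d}

\title{The minimum entropy principle for the compressible Euler equations with general equations of state, without bounds on the Riemann fan}
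\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which wave speeds make Lax--Friedrichs type approximations of the compressible Euler equations preserve the minimum principle on the specific entropy. We prove that the classical Rusanov speed, the larger of the two values of $|v|+c$, is sufficient when the fundamental derivative satisfies $1\le G\le5$ and the pressure and bulk modulus do not decrease under heating at fixed volume. This holds for jumps of any size, although that speed does not bound the Riemann fan. The constant $5$ cannot be replaced by $6$. For equations of state with positive temperature and bulk modulus, and no condition on $G$, we give a closed-form correction that needs two evaluations of the energy. Exact examples show that some correction is then unavoidable.
\end{abstract}

\section{Introduction}\label{sec:intro}
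Simulations of liquids, solids and dense gases close the Euler equations with equations of state (EOS) for which the pressure and the internal energy may be negative. The natural constraint on a numerical solution is then a lower bound on the specific entropy. Tadmor \cite{Tadmor} established this minimum principle for polytropic gases. Whether a scheme of Lax--Friedrichs type inherits it depends on the wave speed that sets the viscosity between two neighboring states.

The standard proof takes a speed that bounds the fan of the exact Riemann problem \cite{HLL,GP}. The speed most often used in practice, $\max(|v_L|+c_L,|v_R|+c_R)$, is not such a bound \cite{GPfast,TMS}. For ideal gases it preserves positivity of density and pressure \cite{ZS}, but that argument does not extend to the entropy; see the survey \cite[Examples 3.3--3.4]{WZS} and also \cite[\S3.1]{KHR}. Guaranteed bounds on the fan are available for covolume gases \cite{GPfast,TMS}. Favrie and Maier \cite{FM} recently obtained them for a convex EOS with a barotropic correction, under structural assumptions on the Riemann solution. In relativistic flow the speed of light serves as a bound \cite{XW}.

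Other approaches avoid the exact fan. Bouchut \cite[\S2.4]{Bouchut} gives explicit relaxation speeds that yield the minimum principle and entropy inequalities. His hypotheses include $0<G\le\alpha$ for a known $\alpha$, where $G$ is the fundamental derivative, and his speeds contain extra terms proportional to $\alpha$ and to the jumps in velocity and pressure. Berthon et al.\ \cite{BDS,BCDMS} add artificial viscosity to restore robustness and the inequality for a given entropy. Guermond et al.\ \cite{greedy} lower a known admissible speed by a line search.

The closest work is that of Clayton and Tovar \cite{CT}, which we cite in its arXiv version. Building on \cite{CGP}, they compute a speed from a surrogate stiffened gas. Their main theorem asserts the minimum principle for every EOS with convex isentropes and $\operatorname{ess\,inf}G>1$. We improve on this theorem in three ways.
\begin{enumerate}
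\item If $1\le G\le5$, and the pressure and bulk modulus are nondecreasing in the entropy, then the classical speed itself preserves the minimum principle. The same holds for the HLL solver with the speeds of Davis \cite{Davis}. This covers ideal and stiffened gases with $1<\gamma\le9$ and the simple MACAW material of \cite{CT}. It is our principal result, and to our knowledge it is new even for the ideal gas.
\item With an explicit correction factor, the minimum principle holds with no hypothesis on $G$, which may be unbounded or change sign. The factor tends to $1$ for small jumps. Nothing is assumed about the Riemann problem.
\item If the energy has a positive definite Hessian, a variant of the factor gives the discrete entropy inequalities for $-\rho h(s)$, for all concave nondecreasing $h$ at once.
\end{enumerate}
We also show that the theorem of \cite{CT} needs an upper bound on $G$. It fails as stated for the ideal gas with $\gamma=3$, and no speed computed from the same local data can repair it under the hypothesis $G>1$ alone.

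Section~\ref{sec:model} describes the model. Sections~\ref{sec:riemann} and~\ref{sec:scheme} define the auxiliary states and the schemes. The main results are Lemma~\ref{lem:main} and Theorem~\ref{thm:main} in Section~\ref{sec:speeds}. Section~\ref{sec:eos} applies them to specific equations of state, and Section~\ref{sec:examples} contains the counterexamples.

\section{The model}\label{sec:model}
\subsection{The compressible Euler equations}
The unknown $\bu=(\rho,\bm m,E)^{\mathsf T}\in\mathbb R^{d+2}$ collects the density, momentum and total energy. We write $\tau=1/\rho$, $\bv=\bm m/\rho$ and $\se(\bu)=E/\rho-\frac12|\bv|^2$. The equations are
\begin{equation}\label{eq:euler}
\partial_t\bu+\nabla\cdot\flux(\bu)=0,\qquad
\flux(\bu)=\big(\bm m,\ \bv\otimes\bm m+p\,\mathbb I_d,\ (E+p)\bv\big)^{\mathsf T}.
\end{equation}

\subsection{The equation of state and thermodynamics}
The EOS is a function $e(\tau,s)$ of the specific volume $\tau>b$ and the specific entropy $s\in J$. Here $b\ge0$, and $J$ is an interval unbounded above, for instance $[s_0,\infty)$ with $s_0$ the least initial entropy. The pressure, temperature, isentropic bulk modulus, sound speed and fundamental derivative are
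\[
p=-\partial_\tau e,\quad T=\partial_se,\quad K=\tau\partial_\tau^2e,\quad c=\sqrt{\tau K},\quad
G=1+\frac\rho c\Big(\frac{\partial c}{\partial\rho}\Big)_s .
\]
The first assumption below is in force throughout. The second is used only where it is invoked.

\begin{assumption}[Thermodynamic assumptions]\label{ass:basic}
The function $e$ is of class $C^2$, $T>0$, $K>0$, and $e(\tau,s)\to\infty$ as $s\to\infty$ for each $\tau$.
\end{assumption}

\begin{assumption}[Moderate stiffness]\label{ass:moderate}
We have $b=0$, and:
\begin{enumerate}
\item[(i)] $1\le G\le5$, in the sense that on each isentrope $c$ is nondecreasing in $\rho$ and $c/\rho^4$ is nonincreasing in $\rho$;
\item[(ii)] $p(\tau,s)$ and $K(\tau,s)$ are nondecreasing in $s$.
\end{enumerate}
\end{assumption}
Condition (i) makes $c$ locally Lipschitz in $\rho$, so $G$ exists almost everywhere on each isentrope.

\subsection{Admissible sets and invariant domains}
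For $\sigma\in J$ and $0<\rho<1/b$ (with $1/0=\infty$), set
\begin{equation}\label{eq:Phi}
\Phi_\sigma(\bu)=E-\Big(\frac{|\bm m|^2}{2\rho}+\rho\,e(1/\rho,\sigma)\Big),\qquad
\calA_\sigma=\{\bu:\ 0<\rho<1/b,\ \Phi_\sigma(\bu)\ge0\}.
\end{equation}
Since $\partial_\rho^2(\rho e(1/\rho,\sigma))=c^2/\rho>0$, the term in parentheses is strictly convex in $(\rho,\bm m)$. Hence $\Phi_\sigma$ is concave and $\calA_\sigma$ is convex, as noted in \cite{CT}. Every state in $\calB=\bigcup_{\sigma\in J}\calA_\sigma$ has a unique entropy $\sfs(\bu)\in J$, and $\bu\in\calA_\sigma$ if and only if $\sfs(\bu)\ge\sigma$.

\section{The Riemann problem and auxiliary states}\label{sec:riemann}
Fix a unit vector $\bn$ and Riemann data $\bu_L,\bu_R\in\calB$. A subscript $Z\in\{L,R\}$ denotes evaluation at $\bu_Z$, and $v_Z=\bv_Z\cdot\bn$. For $S_L<S_R$ the HLL state \cite{HLL} is
\begin{equation}\label{eq:hll}
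\overline\bu(S_L,S_R)=\frac{S_R\bu_R-S_L\bu_L-(\flux(\bu_R)-\flux(\bu_L))\bn}{S_R-S_L}.
\end{equation}
The choice $S_R=-S_L=\lambda$ gives the auxiliary state
\begin{equation}\label{eq:bar}
\overline\bu(\lambda)=\frac12(\bu_L+\bu_R)-\frac1{2\lambda}(\flux(\bu_R)-\flux(\bu_L))\bn .
\end{equation}
When the speeds enclose the Riemann fan, these states are averages of the Riemann solution. Our speeds need not enclose it, so we work with the formulas directly.

\section{Approximation technique}\label{sec:scheme}
We consider the same schemes as \cite{CT}. Let $\bU_i^n\in\calB$ be the discrete states at time $t^n$, and let $\calI(i)\ni i$ be the stencil of $i$. Let $\overline\bU{}^n_{ij}(\lambda_{ij})$ be the state \eqref{eq:bar} for the data $(\bU_i^n,\bU_j^n)$ and a unit vector $\bn_{ij}$. The update is
\begin{equation}\label{eq:scheme}
\bU_i^{n+1}=\sum_{k\in\calI(i)}\omega_{ik}\bU_k^n+\sum_{j\in\calI(i)\setminus\{i\}}\mu_{ij}\overline\bU{}^n_{ij}(\lambda_{ij}),
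\end{equation}
with nonnegative weights whose total is $1$. The main example is the graph viscosity scheme of \cite{GP},
\begin{equation}\label{eq:graph}
\frac{m_i}{\Delta t}(\bU_i^{n+1}-\bU_i^n)+\sum_{j\in\calI(i)\setminus\{i\}}\Big[(\flux(\bU_j^n)-\flux(\bU_i^n))\bm c_{ij}-d_{ij}(\bU_j^n-\bU_i^n)\Big]=0 .
\end{equation}
Under the CFL condition $\sum_j\mu_{ij}\le1$, it has the form \eqref{eq:scheme} with $\bn_{ij}=\bm c_{ij}/|\bm c_{ij}|$, $\lambda_{ij}=d_{ij}/|\bm c_{ij}|$, $\mu_{ij}=2\Delta t\,d_{ij}/m_i$, $\omega_{ii}=1-\sum_j\mu_{ij}$, and all other $\omega_{ik}$ equal to zero.

\section{Wave speed estimates}\label{sec:speeds}
Throughout this section $\sigma=\min(s_L,s_R)$. In \S\ref{sec:setup} and \S\ref{sec:idp} we suppose that Assumption~\ref{ass:moderate} holds and that
\begin{equation}\label{eq:davis}
S_L\le\min(v_L-c_L,\,v_R-c_R),\qquad S_R\ge\max(v_L+c_L,\,v_R+c_R).
\end{equation}
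We write $\overline\bu=\overline\bu(S_L,S_R)$ and $\Phi=\Phi_\sigma(\overline\bu)$. The aim is to prove $\Phi\ge0$.

\subsection{Set up}\label{sec:setup}
Formula \eqref{eq:hll} commutes with Galilean transformations and with a change of the unit of velocity. We may therefore take $S_L=0$ and $S_R=1$. Then \eqref{eq:davis} reads
\begin{equation}\label{eq:norm}
c_Z\le v_Z\le1-c_Z,\qquad\text{and in particular}\quad c_Z\le\tfrac12 .
\end{equation}
The reflection that exchanges $L$ and $R$ and replaces each normal velocity $v$ by $1-v$ preserves this setting. Put
\[
\alpha_L=v_L,\qquad\alpha_R=1-v_R,\qquad a_Z=\rho_Z\alpha_Z>0 .
\]
The density $\brho$ and the normal velocity $v$ of $\overline\bu$ satisfy
\begin{equation}\label{eq:mass}
\brho=a_L+a_R,\qquad \brho\,v=a_Lv_L+a_Rv_R+p_L-p_R .
\end{equation}
The tangential velocities add only the nonnegative term $\frac12\sum_Za_Z|\bv_Z^\perp-\overline\bv{}^\perp|^2$ to $\Phi$, so we take them to be zero.

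\begin{lemma}[Intermediate velocity]\label{lem:velocity}
We have $0<v<1$.
\end{lemma}
\begin{proof}
On an isentrope, $\partial_\rho p=c^2$ is nondecreasing in $\rho$. Hence $p_{\rm vac}(s)=\lim_{\tau\to\infty}p(\tau,s)$ is finite, and $0<p-p_{\rm vac}(s)\le\rho c^2$. For $s'>s$, the function $e(\cdot,s')-e(\cdot,s)$ is positive, and it is nonincreasing by Assumption~\ref{ass:moderate}(ii). Its derivative tends to $p_{\rm vac}(s)-p_{\rm vac}(s')$, which must therefore vanish. So $p_{\rm vac}$ is constant, and
\[
p_R-p_L<\rho_Rc_R^2\le\rho_R(1-v_R)v_R=a_Rv_R .
\]
By \eqref{eq:mass}, $v>0$. Reflection gives $v<1$.
\end{proof}

Now put
\[
\varphi_L=v,\qquad\varphi_R=1-v,\qquad r_Z=a_Z/\varphi_Z .
\]
The $r_Z$ are the intermediate densities of the HLLC and Suliciu solvers \cite{TSS,Bouchut}, and $\brho=\varphi_Lr_L+\varphi_Rr_R$ lies between them. The total energy of $\overline\bu$ is $\sum_Za_Z(e_Z+\frac12v_Z^2)+p_Lv_L-p_Rv_R$. With \eqref{eq:mass} this gives
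\begin{equation}\label{eq:energy}
\brho\,\se(\overline\bu)=\sum_Z\Big[a_Z\big(e_Z+\tfrac12(\alpha_Z-\varphi_Z)^2\big)+(\alpha_Z-\varphi_Z)p_Z\Big].
\end{equation}

Let $P(r)$, $C(r)$ and $H(r)=e(1/r,\sigma)+P(r)/r$ be the pressure, sound speed and enthalpy at density $r$ on the isentrope $\sigma$. Then $P'=C^2$ and $H'=C^2/r$. By $T>0$ and Assumption~\ref{ass:moderate}(ii),
\begin{equation}\label{eq:cool}
e(\tau_Z,\sigma)\le e_Z,\qquad P(\rho_Z)\le p_Z,\qquad C(\rho_Z)\le c_Z .
\end{equation}
For $r>0$ define
\[
B_Z(r)=a_Z\big(e_Z+\tfrac12(\alpha_Z-\varphi_Z)^2-H(r)\big)+(\alpha_Z-\varphi_Z)p_Z+\varphi_ZP(r).
\]
The sum $B_L(r)+B_R(r)$ tests $\overline\bu$ against a supporting hyperplane of $\calA_\sigma$, as in the quasilinearization method of Wu and Shu \cite{WS}. From \eqref{eq:energy} and by differentiation,
\begin{equation}\label{eq:B}
\Phi=B_L(\brho)+B_R(\brho),\qquad B_Z'(r)=C(r)^2\Big(\varphi_Z-\frac{a_Z}r\Big).
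\end{equation}
Thus $B_Z$ decreases on $(0,r_Z]$ and increases on $[r_Z,\infty)$. If $\brho=(1+x)r_0$ with $x>0$, then \eqref{eq:B} gives
\begin{equation}\label{eq:shift}
\Phi=B_L(r_0)+B_R(r_0)-I(r_0),\qquad I(r_0)=\int_{r_0}^{\brho}C(r)^2\Big(\frac{\brho}r-1\Big)\dd r .
\end{equation}
Inserting $C(r)\le C(r_0)(r/r_0)^4$, we obtain
\begin{equation}\label{eq:growth}
I(r_0)\le\tfrac12r_0C(r_0)^2x^2j(x),\qquad j(x)=\frac{(1+x)^9-1-9x}{36x^2}.
\end{equation}

\subsection{Invariant domain properties}\label{sec:idp}
We call side $Z$ \emph{expanded} if $\varphi_Z\ge\alpha_Z$, that is $r_Z\le\rho_Z$, and \emph{compressed} otherwise. We first bound each $B_Z$ separately. On a compressed side $B_Z(\brho)$ can be negative. The substance of Lemma~\ref{lem:main} is that the other side then makes up the deficit.

\begin{lemma}[Expanded side]\label{lem:exp}
Let $\zeta(y)=y-1-\log y$. If $Z$ is expanded, then for all $r>0$,
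\[
B_Z(r)\ge B_Z(r_Z)\ge a_Z\big(\tfrac12(\alpha_Z-\varphi_Z)^2-c_Z^2\,\zeta(\varphi_Z/\alpha_Z)\big)\ge0 .
\]
\end{lemma}
\begin{proof}
Let $\tau^*=1/r_Z=\tau_Z\varphi_Z/\alpha_Z\ge\tau_Z$. By definition,
\[
B_Z(r_Z)/a_Z=\tfrac12(\alpha_Z-\varphi_Z)^2+e_Z-p_Z(\tau^*-\tau_Z)-e(\tau^*,\sigma).
\]
We have $e(\tau^*,\sigma)\le e(\tau^*,s_Z)$, and $c(\tau,s_Z)\le c_Z$ for $\tau\ge\tau_Z$. Taylor's formula gives
\[
e(\tau^*,s_Z)-e_Z+p_Z(\tau^*-\tau_Z)=\int_{\tau_Z}^{\tau^*}(\tau^*-\tau)\frac{c(\tau,s_Z)^2}{\tau^2}\dd\tau\le c_Z^2\,\zeta(\tau^*/\tau_Z).
\]
This proves the middle inequality. The last one follows from $c_Z\le\alpha_Z$ and $\zeta(y)\le\frac12(y-1)^2$ for $y\ge1$.
\end{proof}

\begin{lemma}[Compressed side]\label{lem:comp}
Let $Z$ be compressed, and put $M_Z(V)=C(a_Z/V)/V$. Then
\begin{align}
B_Z(r)&\ge\tfrac12a_Z(\alpha_Z-\varphi_Z)^2&&\text{for }r\le\rho_Z,\label{eq:comp1}\\
B_Z(r)&\ge a_Z\int_{\varphi_Z}^{\alpha_Z}(V-\varphi_Z)\big(1-\mathbf 1_{\{V>a_Z/r\}}M_Z(V)^2\big)\dd V&&\text{for }r\ge\rho_Z.\label{eq:comp2}
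\end{align}
\end{lemma}
\begin{proof}
We have
\[
B_Z(\rho_Z)=\tfrac12a_Z(\alpha_Z-\varphi_Z)^2+a_Z\big(e_Z-e(\tau_Z,\sigma)\big)+(\alpha_Z-\varphi_Z)\big(p_Z-P(\rho_Z)\big).
\]
The last two terms are nonnegative by \eqref{eq:cool}. Since $\rho_Z<r_Z$, the function $B_Z$ decreases on $(0,\rho_Z]$, and \eqref{eq:comp1} follows. For $r\ge\rho_Z$, integrate $B_Z'$ and write the density as $a_Z/V$:
\[
B_Z(r)-B_Z(\rho_Z)=-a_Z\int_{a_Z/r}^{\alpha_Z}(V-\varphi_Z)M_Z(V)^2\dd V .
\]
Values $V<\varphi_Z$ contribute a nonnegative amount to the right side. Discarding them and using \eqref{eq:comp1} at $\rho_Z$ gives \eqref{eq:comp2}.
\end{proof}

\begin{lemma}[Minimum entropy principle with the classical speeds]\label{lem:main}
Let Assumptions~\ref{ass:basic} and~\ref{ass:moderate} hold, let $\bu_L,\bu_R\in\calB$, and let $S_L,S_R$ satisfy \eqref{eq:davis}. Then $\overline\bu(S_L,S_R)\in\calA_\sigma$, where $\sigma=\min(s_L,s_R)$.
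\end{lemma}
\begin{proof}
By reflection we may assume $\rho_L\le\rho_R$. Lemmas~\ref{lem:exp} and~\ref{lem:comp} show that $B_Z(r)\ge0$ whenever $r\le\rho_Z$. We distinguish three cases by the position of $\brho$.

\medskip\noindent\textbf{Case 1: $\brho\le\rho_L$.} Both terms of $\Phi$ in \eqref{eq:B} are nonnegative.

\medskip\noindent\textbf{Case 2: $\rho_L<\brho\le\rho_R$.} Here $B_R(\brho)\ge0$. Put $\nu=c_R\le\frac12$, so that $C\le\nu$ on $(0,\rho_R]$. If $v\ge v_L$, then $B_L(\brho)\ge0$ by Lemma~\ref{lem:exp}. If $\nu\le v<v_L$, then the integrand in \eqref{eq:comp2} for $B_L(\brho)$ is nonnegative. So we may assume
\[
v<v_L,\qquad v<\nu\le v_R .
\]
Thus $L$ is compressed and $R$ is expanded.

\smallskip\noindent\emph{Case 2a: $r_R<\rho_L$.} Write $\brho=(1+x)\rho_L$. From $\brho=\rho_Lv_L+(1-v)r_R$ we get $0<x<v_L-v<v_L$. By \eqref{eq:shift} and \eqref{eq:comp1},
\[
\Phi\ge\tfrac12\rho_Lv_Lx^2-I(\rho_L).
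\]
If $v_L\ge\frac14$, then $C^2\le\frac14\le v_L$ on $[\rho_L,\brho]$. Since $\int_{\rho_L}^{\brho}(\brho/r-1)\dd r\le\frac12\rho_Lx^2$, we get $\Phi\ge0$. If $v_L<\frac14$, then $j(x)\le j(\frac14)<2$. Hence $C(\rho_L)^2j(x)\le2v_L^2\le v_L$, and \eqref{eq:growth} gives $\Phi\ge0$.

\smallskip\noindent\emph{Case 2b: $r_R\ge\rho_L$.} By \eqref{eq:B}, $\Phi=B_L(\rho_L)+B_R(r_R)+\int C^2k\dd r$, where the kernel $k$ is defined by
\[
\int\psi k\dd r=\int_{\rho_L}^{\brho}\psi(r)\Big(v-\frac{a_L}r\Big)\dd r+\int_{r_R}^{\brho}\psi(r)\Big(1-v-\frac{a_R}r\Big)\dd r
\]
for continuous $\psi$, the second integral being oriented.

If $r_R\le\brho$, then $\brho\le r_L$. In this case $k=v-a_L/r\le0$ on $(\rho_L,r_R)$ and $k=1-\brho/r\le0$ on $(r_R,\brho)$. If $r_R>\brho$, then $\rho_L<r_L<\brho$. In this case $k\le0$ on $(\rho_L,r_L)$ and $k\ge0$ on $(r_L,r_R)$. Elsewhere $k$ vanishes. So in both cases $k\le0$ to the left of $r_1=\min(r_L,\brho)$ and $k\ge0$ to its right. As $C$ is nondecreasing,
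\[
\int C^2k\dd r\ge C(r_1)^2\int k\dd r .
\]
If $\int k\dd r\ge0$, then $\Phi\ge0$. Otherwise $\int C^2k\dd r\ge\nu^2\int k\dd r$, where
\[
\int k\dd r=a_L\Big(1-\frac{\varphi_L}{\alpha_L}\Big)-a_L\log\frac{\brho}{\rho_L}-a_R\log\frac{\brho}{r_R}.
\]
Add the bounds \eqref{eq:comp1} for $B_L(\rho_L)$ and Lemma~\ref{lem:exp} for $B_R(r_R)$. Using $\varphi_R/\alpha_R=\rho_R/r_R$, we find
\[
\frac\Phi{\nu^2}\ge\sum_Za_Z\Big[\frac{(\alpha_Z-\varphi_Z)^2}{2\nu^2}+1-\frac{\varphi_Z}{\alpha_Z}+\log\frac{\rho_Z}{\brho}\Big]
=\sum_Za_Z\log\frac{a_Z}{\brho\,W(\alpha_Z,\varphi_Z)},
\]
where
\begin{equation}\label{eq:W}
W(\alpha,\varphi)=\alpha\exp\Big(\frac\varphi\alpha-1-\frac{(\alpha-\varphi)^2}{2\nu^2}\Big).
\end{equation}
The inequality $\log y\ge1-1/y$ yields
\[
\Phi\ge\nu^2\brho\,\big(1-W(\alpha_L,v)-W(\alpha_R,1-v)\big).
\]
We have $0<v<\nu\le\frac12$, $\alpha_L>v$, and $\nu\le\alpha_R\le1-\nu$ by \eqref{eq:norm}. Lemma~\ref{lem:W} then shows that the right side is nonnegative.

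\medskip\noindent\textbf{Case 3: $\brho>\rho_R$.} Write $\brho=(1+x)\rho_R$, and now put
\[
\nu=C(\rho_R),\qquad\theta=\rho_L/\rho_R\le1,\qquad V_0=a_L/\rho_R .
\]
By \eqref{eq:norm}, \eqref{eq:mass} and \eqref{eq:cool},
\begin{equation}\label{eq:facts}
V_0=\theta v_L=1+x-\alpha_R,\quad V_0\ge\nu+x,\quad\alpha_R\ge\nu,\quad\nu\le\tfrac12,\quad v_L+C(\rho_L)\le1 .
\end{equation}
For $V\ge V_0$ the function $M=M_L$ satisfies $M\le\nu/(\nu+x)<1$. Set
\[
Q=\int_{V_0}^{v_L}(1-M^2)\dd V\in[0,\,v_L-V_0].
\]

\smallskip\noindent\emph{Step 1: a lower bound on $\Phi$.} With $y_+=\max(y,0)$, we claim that
\begin{equation}\label{eq:sides}
B_L(\rho_R)\ge\tfrac12a_L(V_0+Q-v)_+^2,\qquad B_R(\rho_R)\ge\tfrac12a_R(v-v_R)_+^2 .
\end{equation}
The second bound is Lemma~\ref{lem:exp} if $v\le v_R$, and \eqref{eq:comp1} otherwise. The first is Lemma~\ref{lem:exp} if $v\ge v_L$. If $v<v_L$, let $\chi=1-\mathbf 1_{\{V>V_0\}}M^2$. Then $0\le\chi\le1$, so $V-v\ge\int_v^V\chi$ for $V\ge v$. Hence \eqref{eq:comp2} gives $B_L(\rho_R)\ge\frac12a_L(\int_v^{v_L}\chi)^2$. Moreover
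\[
\int_v^{v_L}\chi\dd V\ge v_L-v-\int_{V_0}^{v_L}M^2\dd V=V_0+Q-v,
\]
which proves \eqref{eq:sides}.

The two positive parts in \eqref{eq:sides} add up to at least $x+Q$. Use $a_Ly^2+a_Rz^2\ge a_La_R(y+z)^2/\brho$, together with \eqref{eq:shift} and \eqref{eq:growth}, to get
\begin{equation}\label{eq:step1}
\Phi\ge\frac{\rho_Rx^2}{2(1+x)}\Big[V_0\alpha_R\Big(1+\frac Qx\Big)^2-\nu^2(1+x)j(x)\Big].
\end{equation}

\smallskip\noindent\emph{Step 2: $\alpha_R(1+Q/x)^2\ge\nu+x$.} Since $G\le5$, the locally Lipschitz function $V\mapsto V+C(a_L/V)$ has derivative at least $1-4M$. By \eqref{eq:facts},
\[
\nu+x-\alpha_R=V_0+\nu-1\le(V_0+\nu)-\big(v_L+C(\rho_L)\big)\le\int_{V_0}^{v_L}(4M-1)\dd V .
\]
On $[V_0,v_L]$ we have
\[
4M-1\le2M(1+M)=\frac{2M}{1-M}(1-M^2)\le\frac{2\nu}x(1-M^2).
\]
Therefore $\nu+x\le\alpha_R+2\nu Q/x\le\alpha_R(1+Q/x)^2$.

\smallskip\noindent\emph{Step 3: $x+\frac53\nu\le1$.} If $x\le\nu/3$, this follows from $\nu\le\frac12$. Otherwise $V_0\ge\frac43\nu$. Since $C(\rho_L)\ge\nu\theta^4$, \eqref{eq:facts} gives
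\[
1\ge V_0+V_0\Big(\frac1\theta-1\Big)+\nu\theta^4\ge\nu+x+\nu\Big(\frac4{3\theta}+\theta^4-\frac43\Big).
\]
By the arithmetic--geometric mean inequality, $\frac4{3\theta}+\theta^4\ge5\cdot81^{-1/5}>2$. The claim follows.

\smallskip
By Step 2 and $V_0\ge\nu+x$, the bracket in \eqref{eq:step1} is at least $\nu^2[(1+x/\nu)^2-(1+x)j(x)]$. By Step 3, $x<1$ and $x/\nu\ge\frac{5x}{3(1-x)}$. Lemma~\ref{lem:poly} now gives $\Phi\ge0$.
\end{proof}

\subsection{A wave speed estimate for a general equation of state}\label{sec:general}
We now drop Assumption~\ref{ass:moderate} and return to the original frame. Set
\begin{equation}\label{eq:lambda0}
\lambda_0=\max\Big(|v_L|+c_L,\ |v_R|+c_R,\ \frac{b(\rho_Lv_L-\rho_Rv_R)}{1-\frac b2(\rho_L+\rho_R)}\Big),\qquad t_0=\frac1{\lambda_0}.
\end{equation}
For $b=0$ this is the classical speed. For $t\in[0,t_0]$ let $\bu(t)=\overline\bu(1/t)$, with $\bu(0)=\frac12(\bu_L+\bu_R)$. This state is affine in $t$, and its density is
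\[
\rho(t)=\varrho_L(t)+\varrho_R(t),\qquad\varrho_L(t)=\tfrac12\rho_L(1+tv_L)>0,\quad\varrho_R(t)=\tfrac12\rho_R(1-tv_R)>0 .
\]
The third entry in \eqref{eq:lambda0} ensures $1-b\rho(t)\ge\frac12(1-b\rho(0))>0$. Consider the two target entropies
\[
\sigma_1(t)=\sigma,\qquad\sigma_2(t)=\frac{\varrho_L(t)s_L+\varrho_R(t)s_R}{\rho(t)}\ge\sigma .
\]
For $\ell\in\{1,2\}$ define
\begin{equation}\label{eq:kappa}
\Psi_\ell(t)=\rho(t)\Big[\se(\bu(t))-e\Big(\frac1{\rho(t)},\sigma_\ell(t)\Big)\Big],\qquad
\kappa_\ell=1+\frac{(-\Psi_\ell(t_0))_+}{\Psi_\ell(0)},\qquad\widehat\lambda^{(\ell)}=\kappa_\ell\lambda_0,
\end{equation}
with $\kappa_\ell=1$ if $\bu_L=\bu_R$. We use $\kappa_2$ only when the Hessian $D^2e$ is positive definite.

Given the thermodynamic data of the two states, \eqref{eq:kappa} costs two evaluations of $e$. Both take place in the domain of the EOS, even if $\bu(t_0)\notin\calB$. Convexity in $1/\lambda$ is used in \cite{greedy}, and the quotient in \eqref{eq:kappa} is in the spirit of the artificial viscosity of \cite{BDS,BCDMS} and the limiter of \cite{ZS}. Exchanging the roles of energy and entropy is a standard device for relaxation solvers \cite{Bouchut}.

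\begin{lemma}[Corrected wave speed]\label{lem:general}
The factor $\kappa_1$ is well defined, and $\overline\bu(\lambda)\in\calA_\sigma$ for all $\lambda\ge\widehat\lambda^{(1)}$. If $D^2e$ is positive definite, the same holds for $\kappa_2$ and $\widehat\lambda^{(2)}$. In that case, for all $\lambda\ge\widehat\lambda^{(2)}$ and every concave nondecreasing $h:J\to\mathbb R$, the pair $\eta=-\rho h(\sfs)$, $\bq=\eta\bv$ satisfies
\begin{equation}\label{eq:ent}
\eta(\overline\bu(\lambda))\le\overline\eta(\lambda):=\frac12(\eta_L+\eta_R)-\frac1{2\lambda}(\bq_R-\bq_L)\cdot\bn .
\end{equation}
\end{lemma}
\begin{proof}
We may assume $\bu_L\ne\bu_R$. We first show that $\Psi_\ell$ is concave with $\Psi_\ell(0)>0$.

The function $\Psi_1(t)=\Phi_\sigma(\bu(t))$ is concave, and $\Phi_\sigma(\bu_Z)\ge0$. If the two states differ in $(\rho,\bm m)$, the strict convexity noted after \eqref{eq:Phi} gives $\Psi_1(0)>0$. If they differ only in $E$, then one of the numbers $\Phi_\sigma(\bu_Z)$ is positive, and again $\Psi_1(0)>0$.

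For $\ell=2$, let $\calE(\bw)=\rho(\frac12|\bv|^2+e(\tau,s))$ be the total energy as a function of $\bw=(\rho,\bm m,\rho s)$. Its domain is convex. Its Hessian is the quadratic form
\begin{equation}\label{eq:hess}
\calH(\delta\bw)=\rho\big(|\delta\bv|^2+e_{\tau\tau}\delta\tau^2+2e_{\tau s}\delta\tau\,\delta s+e_{ss}\delta s^2\big),
\end{equation}
where $\delta\tau,\delta\bv,\delta s$ are the differentials of $\tau,\bv,s$ applied to $\delta\bw$. So $\calE$ is strictly convex. Now $\Psi_2(t)=E(t)-\calE(\bw(t))$, where $E(t)$ and $\bw(t)=(\rho(t),\bm m(t),\rho(t)\sigma_2(t))$ are affine in $t$. Thus $\Psi_2$ is concave, and
\[
\Psi_2(0)=\tfrac12\big(\calE(\bw_L)+\calE(\bw_R)\big)-\calE\big(\tfrac12(\bw_L+\bw_R)\big)>0 .
\]

In both cases, for $0\le t\le t_0/\kappa_\ell$, concavity gives
\[
\Psi_\ell(t)\ge\Big(1-\frac t{t_0}\Big)\Psi_\ell(0)+\frac t{t_0}\Psi_\ell(t_0)\ge\Big(1-\frac{\kappa_\ell t}{t_0}\Big)\Psi_\ell(0)\ge0 .
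\]
Hence $\bu(t)\in\calB$ and $\sfs(\bu(t))\ge\sigma_\ell(t)\ge\sigma$. For $\ell=2$, monotonicity and concavity of $h$ then give
\[
\rho(t)h(\sfs(\bu(t)))\ge\rho(t)h(\sigma_2(t))\ge\varrho_L(t)h(s_L)+\varrho_R(t)h(s_R),
\]
which is \eqref{eq:ent} with $\lambda=1/t$.
\end{proof}

\begin{theorem}[Minimum entropy principle preserving]\label{thm:main}
Let Assumption~\ref{ass:basic} hold, let $\bU_j^n\in\calB$ for all $j\in\calI(i)$, and let $\bU_i^{n+1}$ be given by \eqref{eq:scheme}. Denote by $\widehat\lambda^{(\ell)}_{ij}$ the speed \eqref{eq:kappa} for $(\bU_i^n,\bU_j^n,\bn_{ij})$. Then
\begin{equation}\label{eq:mep}
\bU_i^{n+1}\in\calB\qquad\text{and}\qquad\sfs(\bU_i^{n+1})\ge\min_{j\in\calI(i)}\sfs(\bU_j^n)
\end{equation}
in each of the following cases, the bound on $\lambda_{ij}$ being imposed for all $j\in\calI(i)\setminus\{i\}$.
\begin{enumerate}
\item[(i)] Assumption~\ref{ass:moderate} holds, and $\lambda_{ij}\ge\max(|\bv_i\cdot\bn_{ij}|+c_i,\ |\bv_j\cdot\bn_{ij}|+c_j)$.
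\item[(ii)] $\lambda_{ij}\ge\widehat\lambda^{(1)}_{ij}$, with no further assumption on the EOS.
\item[(iii)] $D^2e$ is positive definite, and $\lambda_{ij}\ge\widehat\lambda^{(2)}_{ij}$.
\end{enumerate}
Under Assumption~\ref{ass:moderate} we have $\kappa_1=1$, so the speeds in \textup{(i)} and \textup{(ii)} coincide. In case \textup{(iii)}, every pair $(\eta,\bq)$ of Lemma~\ref{lem:general} also satisfies
\begin{equation}\label{eq:discrete}
\eta(\bU_i^{n+1})\le\sum_{k\in\calI(i)}\omega_{ik}\eta(\bU_k^n)+\sum_{j\in\calI(i)\setminus\{i\}}\mu_{ij}\overline\eta_{ij}(\lambda_{ij}).
\end{equation}
\end{theorem}
\begin{proof}
Let $\sigma_i$ be the minimum in \eqref{eq:mep}. All states on the right of \eqref{eq:scheme} lie in $\calA_{\sigma_i}$. In case (i) this follows from Lemma~\ref{lem:main} with $S_R=-S_L=\lambda_{ij}$, and in the other cases from Lemma~\ref{lem:general}. Since $\calA_{\sigma_i}$ is convex, \eqref{eq:mep} holds. Under Assumption~\ref{ass:moderate}, Lemma~\ref{lem:main} gives $\Psi_1(t_0)\ge0$, so $\kappa_1=1$.

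In case (iii), $s$ is a concave function of $(\tau,e)$ and increases with $e$. Hence $h(s)$ is concave in $(\tau,\bv,E/\rho)$, and its perspective $\rho h(s)$ is concave in $\bu$. Jensen's inequality and \eqref{eq:ent} give \eqref{eq:discrete}.
\end{proof}

For the scheme \eqref{eq:graph}, inequality \eqref{eq:discrete} is the usual discrete entropy inequality
\[
\frac{m_i}{\Delta t}(\eta_i^{n+1}-\eta_i^n)+\sum_{j\in\calI(i)\setminus\{i\}}\big[(\bq_j^n-\bq_i^n)\cdot\bm c_{ij}-d_{ij}(\eta_j^n-\eta_i^n)\big]\le0 .
\]
The next result, proved in Appendix~\ref{app:small}, shows that the correction disappears in smooth regions.

\begin{proposition}[Size of the correction]\label{prop:small}
Let $\ell=1$, or let $\ell=2$ with $D^2e$ positive definite. As $\bu_L,\bu_R\to\bu\in\calB$, we have $\kappa_\ell\to1$ and $\widehat\lambda^{(\ell)}\to|\bv\cdot\bn|+c$. The speed $\widehat\lambda^{(\ell)}$ is bounded for data in any compact subset of $\calB$. The limit is optimal: if $0<\lambda<|\bv\cdot\bn|+c$, then there are data arbitrarily close to $\bu$ with $\overline\bu(\lambda)\notin\calA_\sigma$.
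\end{proposition}

\section{Equations of state}\label{sec:eos}
In this section $\Theta(s)$ denotes a smooth, positive, unbounded function with $\Theta'>0$.

\subsection{Ideal and stiffened gases}
Here $e=q+p_\infty\tau+\Theta(s)\tau^{1-\gamma}$, with $q=p_\infty=0$ for the ideal gas. Then $c^2=\gamma(\gamma-1)\Theta\rho^{\gamma-1}$ and $G=\frac12(\gamma+1)$. Both $p$ and $K$ increase with $s$. So Theorem~\ref{thm:main}(i) applies for $1<\gamma\le9$.

\subsection{The simple MACAW equation of state}
Integrating the pressure law of \cite[\S6.1]{CT} along isentropes gives
\[
e=A\tau_0\Big(\Big(\frac\tau{\tau_0}\Big)^{-B}+B\frac\tau{\tau_0}-B-1\Big)+\Theta(s)\tau^{-\Gamma_0},\qquad A,B,\Gamma_0>0 .
\]
Again $p$ and $K$ increase with $s$. On each isentrope, $c^2$ is a positive combination of $\rho^B$ and $\rho^{\Gamma_0}$. Assumption~\ref{ass:moderate} therefore holds when $\max(B,\Gamma_0)\le8$. The parameters in \cite{CT} are $B=3.9$ and $\Gamma_0=0.5$, so the classical speed is sufficient for that material, including states under tension.

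\subsection{The reactant Davis and van der Waals equations of state}
The reactant Davis EOS with the parameters of \cite{CT} satisfies Assumption~\ref{ass:basic} on and above its reference isentrope. On that isentrope, the formulas of \cite[\S6.2]{CT} give $G=2B\tau/\tau_0$ for $\tau>\tau_0$, so $G$ is unbounded. The van der Waals EOS, $e=\Theta(s)(\tau-b)^{-\delta}-a/\tau$, satisfies Assumption~\ref{ass:basic} on any range $s\ge s_0$ where $K>0$, whatever the sign of $G$. Theorem~\ref{thm:main}(ii) applies to both.

\section{Exact illustrations}\label{sec:examples}
We use a symmetric collision in one dimension, with $\rho_Z=c_Z=1$, $s_L=s_R$ and $v_L=-v_R=u>0$. With $x=u/\lambda$, the state $\overline\bu(\lambda)$ has density $1+x$, zero momentum and total energy $(1+x)(e_L+\frac12u^2)+xp_L$. For an ideal gas, $p_L=1/\gamma$ and $e_L=1/(\gamma(\gamma-1))$, so
\begin{equation}\label{eq:collision}
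\Phi_\sigma(\overline\bu(\lambda))=\frac{(1+x)u^2}2-\frac{(1+x)^\gamma-1-\gamma x}{\gamma(\gamma-1)} .
\end{equation}

\subsection{The classical speed fails for $G=6$}
Take $\lambda=u+1$, so that $u=x/(1-x)$. Expanding \eqref{eq:collision} gives
\[
\frac{2\Phi_\sigma}{x^2}=\frac{11-\gamma}3\,x+\Big(5-\frac{(\gamma-2)(\gamma-3)}{12}\Big)x^2+O(x^3).
\]
This is negative for small $x>0$ whenever $\gamma\ge11$, that is, $G\ge6$. Hence the constant $5$ in Assumption~\ref{ass:moderate} cannot be replaced by $6$.

\subsection{The estimate of Clayton and Tovar}
Take $\gamma=3$, so that $G=2$, and $u=\frac32$. In \cite[\S5.5]{CT} one has $p_{\infty,Z}=K_Z-p_Z=\frac23$. The surrogate pressure solves $(p^*-\frac13)(p^*+\frac23)^{-1/2}=\frac32$, so $p^*=\frac{10}3$. The two-shock bound given there is exact for these data. The resulting speed is
\[
\lambda=\Big|\tfrac32-\sqrt{1+p^*-\tfrac13}\Big|=\tfrac12 .
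\]
(The double expansion branch of their algorithm returns $|u-1|=\frac12$ as well.) Then $x=3$, and \eqref{eq:collision} equals $\frac92-9<0$. The auxiliary state violates the minimum principle, and so does the update \eqref{eq:scheme} that gives it full weight.

The cause lies in the shock wave lemma of \cite{CT}. Its proof needs
\[
3-2G\Big(1-\frac{\epsilon}{2+\epsilon}\frac{\tau_Z}\tau\Big)\ge0,
\]
where $1+\epsilon$ is the surrogate exponent. This is an upper bound on $G$, namely $G\le\frac32$ in the limit $\epsilon\to0$, whereas the lemma assumes only a lower bound.

\subsection{Local data are insufficient without an upper bound on $G$}
For $N\ge0$ consider
\[
e_N=\tfrac16\exp(s)\rho^2+N(\rho-1)_+^3,\qquad c^2=\rho^2\big(\exp(s)+6N(1-1/\rho)_+(2\rho-1)\big).
\]
This EOS is convex in $(\tau,s)$ and satisfies Assumptions~\ref{ass:basic} and~\ref{ass:moderate}(ii). Since $c/\rho$ is nondecreasing in $\rho$, we have $G\ge2$. At $\rho=1$, $s=0$, the values of $e$, $p$, $T$ and $K$ do not depend on $N$. Any rule based on the two states and these values therefore assigns the same $\lambda$ to the collision for all $N$. But $\Phi_\sigma(\overline\bu(\lambda))$ equals \eqref{eq:collision} with $\gamma=3$, minus $N(1+x)x^3$. This is negative for large $N$. Further information on the EOS, such as the evaluations in \eqref{eq:kappa}, is thus necessary.

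\section{Conclusion}
Schemes of the form \eqref{eq:scheme} preserve the minimum entropy principle with the classical wave speed under Assumption~\ref{ass:moderate}, and with the explicit speed \eqref{eq:kappa} under Assumption~\ref{ass:basic} alone. Two questions remain. The best upper bound on $G$ in Lemma~\ref{lem:main} lies between $5$ and $6$, and we have not determined it. We have also proved the entropy inequalities only for $\widehat\lambda^{(2)}$, and not for the uncorrected speed.

\appendix
\section{Two elementary inequalities}
\begin{lemma}\label{lem:W}
Let $0<v<\nu\le\frac12$, $\alpha_L>v$ and $\nu\le\alpha_R\le1-\nu$. Then the function \eqref{eq:W} satisfies $W(\alpha_L,v)+W(\alpha_R,1-v)\le1$.
\end{lemma}
\begin{proof}
We have $\partial_\alpha\log W=(\alpha-\varphi)(\alpha^{-2}-\nu^{-2})$. So $W(\cdot,v)$ attains its maximum over $(v,\infty)$ at $\nu$, and $W(\cdot,1-v)$ is nondecreasing on $[\nu,1-\nu]$. With $z=1-v/\nu$, this gives
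\[
W(\alpha_L,v)+W(\alpha_R,1-v)\le\exp(-z^2/2)\Big[\nu\exp(-z)+(1-\nu)\exp\Big(\frac{\nu z}{1-\nu}\Big)\Big].
\]
We finish as in Hoeffding's lemma \cite{Hoeffding}. By convexity, $\exp(yz)\le\cosh z+y\sinh z$ for $|y|\le1$. Taking $y=-1$ and $y=\nu/(1-\nu)$ bounds the bracket by $\cosh z\le\exp(z^2/2)$.
\end{proof}

\begin{lemma}\label{lem:poly}
For $0<x<1$ we have $\big(1+\frac{5x}{3(1-x)}\big)^2\ge(1+x)j(x)$.
\end{lemma}
\begin{proof}
The left side is
\[
1+\sum_{n\ge1}\Big(\frac{10}3+\frac{25}9(n-1)\Big)x^n=1+\tfrac{10}3x+\tfrac{55}9x^2+\tfrac{80}9x^3+\cdots .
\]
The right side is
\[
1+\tfrac{10}3x+\tfrac{35}6x^2+7x^3+\tfrac{35}6x^4+\tfrac{10}3x^5+\tfrac54x^6+\tfrac5{18}x^7+\tfrac1{36}x^8 .
\]
The inequality holds coefficient by coefficient.
\end{proof}

\section{Small jumps}\label{app:small}
\begin{proof}[Proof of Proposition~\ref{prop:small}]
We use the variables $\bw$ from the proof of Lemma~\ref{lem:general} and write $v=\bv\cdot\bn$. The flux of $\bw$ is $\bg=(\rho v,\ v\bm m+p\bn,\ \rho sv)$, and the energy flux is $F=(\calE+p)v$. Both are $C^1$, and $DF=D\calE\,D\bg$. Let $\Delta=\bw_R-\bw_L$, $\bw_0=\frac12(\bw_L+\bw_R)$ and $\mathbb A=D\bg(\bw_0)$, and let brackets denote jumps from $L$ to $R$. Whether or not $e$ is convex,
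\[
\Psi_2(t)=\tfrac12\big(\calE(\bw_L)+\calE(\bw_R)\big)-\tfrac t2[F]-\calE\big(\bw_0-\tfrac t2[\bg]\big).
\]
Moreover
\[
[F]-D\calE(\bw_0)[\bg]=\int_{-1/2}^{1/2}\big(D\calE(\bw_0+y\Delta)-D\calE(\bw_0)\big)D\bg(\bw_0+y\Delta)\Delta\dd y=o(|\Delta|^2),
\]
because the leading term is odd in $y$. For bounded $t$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
8\Psi_2(t)=\calH(\Delta)-t^2\calH(\mathbb A\Delta)+o(|\Delta|^2),
\end{equation}
with $\calH$ evaluated at $\bw_0$. Completing the square in \eqref{eq:hess}, we have
\[
\calH=\mathcal N+\beta\,\delta s^2,\qquad\mathcal N=\rho|\delta\bv|^2+\frac{\delta p^2}K,\qquad\beta=\rho\Big(e_{ss}-\frac{e_{\tau s}^2}{e_{\tau\tau}}\Big).
\]
In the coordinates $(\delta\bv,\delta p,\delta s)$, the matrix $\mathbb A$ acts by
\[
(\delta\bv,\delta p,\delta s)\mapsto\big(v\,\delta\bv+\bn\,\delta p/\rho,\ \ v\,\delta p+K\,\delta\bv\cdot\bn,\ \ v\,\delta s\big).
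\]
Hence $\mathcal N(\mathbb A\Delta)\le(|v|+c)^2\mathcal N(\Delta)$. Since $t_0(|v|+c)\to1$, we obtain
\begin{equation}\label{eq:two}
8\Psi_2(0)=\mathcal N(\Delta)+\beta\,\delta s^2+o(|\Delta|^2),\qquad
8\Psi_2(t_0)\ge(1-t_0^2v^2)\beta\,\delta s^2+o(|\Delta|^2).
\end{equation}
If $D^2e$ is positive definite, then $\beta>0$, and $\kappa_2\to1$ follows.

For $\ell=1$, note that $T$ and $\varrho_Z(t)$ are bounded below by positive constants for data near $\bu$ and $t\in[0,t_0]$. Thus $\Psi_1(t)\ge\Psi_2(t)+\varepsilon_0|s_R-s_L|$ for some $\varepsilon_0>0$. Since $\delta s=s_R-s_L+O(|\Delta|^2)$, the added term dominates any fixed multiple of $\delta s^2$, up to $o(|\Delta|^2)$. Whatever the sign of $\beta$, \eqref{eq:two} then gives
\[
8\Psi_1(0)\ge\mathcal N(\Delta)+\delta s^2+o(|\Delta|^2),\qquad(-\Psi_1(t_0))_+=o(|\Delta|^2).
\]
So $\kappa_1\to1$. These estimates are uniform in $\bn$, and $\kappa_\ell$ is continuous where $\bu_L\ne\bu_R$. Hence $\widehat\lambda^{(\ell)}$ is continuous, and it is bounded on compact sets.

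For optimality, take $\bw_0=\bw(\bu)$. Let $\Delta$ be a small acoustic eigenvector of $\mathbb A$ whose eigenvalue has modulus $|v|+c$. Then $\delta s=0$, which gives $s_L=s_R$ because isentropes are flat in the variables $\bw$. The expansion \eqref{eq:taylor} therefore applies to $\Phi_\sigma(\overline\bu(\lambda))$ with $t=1/\lambda$, and
\[
8\Phi_\sigma(\overline\bu(\lambda))=\Big(1-\frac{(|v|+c)^2}{\lambda^2}\Big)\mathcal N(\Delta)+o(|\Delta|^2)<0 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BCDMS} C.~Berthon, M.~J. Castro D\'iaz, A.~Duran, T.~Morales de Luna and K.~Saleh, Artificial viscosity to get both robustness and discrete entropy inequalities, \emph{J. Sci. Comput.} (2023).
\bibitem{BDS} C.~Berthon, A.~Duran and K.~Saleh, An easy control of the artificial numerical viscosity to get discrete entropy inequalities when approximating hyperbolic systems of conservation laws, in \emph{Continuum Mechanics, Applied Mathematics and Scientific Computing: Godunov's Legacy}, Springer, 2020.
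\bibitem{Bouchut} F.~Bouchut, \emph{Nonlinear Stability of Finite Volume Methods for Hyperbolic Conservation Laws and Well-Balanced Schemes for Sources}, Birkh\"auser, 2004.
\bibitem{CGP} B.~Clayton, J.-L. Guermond and B.~Popov, Invariant domain-preserving approximations for the Euler equations with tabulated equation of state, \emph{SIAM J. Sci. Comput.} 44 (2022).
\bibitem{CT} B.~Clayton and E.~J. Tovar, Preserving the minimum principle on the entropy for the compressible Euler equations with general equations of state, arXiv:2503.10612 (2025).
\bibitem{Davis} S.~F. Davis, Simplified second-order Godunov-type methods, \emph{SIAM J. Sci. Statist. Comput.} 9 (1988).
\bibitem{FM} N.~Favrie and M.~Maier, Guaranteed wave-speed bounds for the compressible Euler equations with a composite equation of state, arXiv:2609.14287 (2026).
\bibitem{greedy} J.-L. Guermond, M.~Maier, B.~Popov, L.~Saavedra and I.~Tomas, First-order greedy invariant-domain preserving approximation for hyperbolic problems: scalar conservation laws, and p-system, arXiv:2310.01713 (2023).
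\bibitem{GP} J.-L. Guermond and B.~Popov, Invariant domains and first-order continuous finite element approximation for hyperbolic systems, \emph{SIAM J. Numer. Anal.} 54 (2016).
\bibitem{GPfast} J.-L. Guermond and B.~Popov, Fast estimation from above of the maximum wave speed in the Riemann problem for the Euler equations, \emph{J. Comput. Phys.} 321 (2016).
\bibitem{HLL} A.~Harten, P.~D. Lax and B.~van Leer, On upstream differencing and Godunov-type schemes for hyperbolic conservation laws, \emph{SIAM Rev.} 25 (1983).
\bibitem{Hoeffding} W.~Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963).
\bibitem{KHR} D.~Kuzmin, H.~Hajduk and A.~Rupp, Limiter-based entropy stabilization of semi-discrete and fully discrete schemes for nonlinear hyperbolic problems, arXiv:2107.11283 (2021).
\bibitem{Tadmor} E.~Tadmor, A minimum entropy principle in the gas dynamics equations, \emph{Appl. Numer. Math.} 2 (1986), 211--219.
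\bibitem{TMS} E.~F. Toro, L.~O. M\"uller and A.~Siviglia, Bounds for wave speeds in the Riemann problem: direct theoretical estimates, arXiv:2005.04898 (2020).
\bibitem{TSS} E.~F. Toro, M.~Spruce and W.~Speares, Restoration of the contact surface in the HLL-Riemann solver, \emph{Shock Waves} 4 (1994).
\bibitem{WS} K.~Wu and C.-W. Shu, Geometric quasilinearization framework for analysis and design of bound-preserving schemes, \emph{SIAM Rev.} 65 (2023).
\bibitem{WZS} K.~Wu, X.~Zhang and C.-W. Shu, High order numerical methods preserving invariant domain for hyperbolic and related systems, arXiv:2512.09116 (2025).
\bibitem{XW} L.~Xu and K.~Wu, Fully discrete multi-entropy-stable bound-preserving high-order schemes for relativistic Euler equations, arXiv:2608.09327 (2026).
\bibitem{ZS} X.~Zhang and C.-W. Shu, On positivity-preserving high order discontinuous Galerkin schemes for compressible Euler equations on rectangular meshes, \emph{J. Comput. Phys.} 229 (2010).
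\end{thebibliography}
\end{document}
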